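\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Hardness of Random Optimization Problems\\ without the Parisi Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gamarnik, Jagannath and Wein proved that low-degree polynomials cannot find near ground states of the spherical or Ising $p$-spin model for even $p\ge4$. Their proof combines hypercontractivity with an overlap gap property (OGP) that rests on the Parisi formula. We give a short proof that needs neither. The OGP is obtained, for both models at once, from three applications of the Sudakov--Fernique inequality. Markov's inequality then gives the theorem, with a failure probability of order $1/D$ in degree $D$ in place of $e^{-2D}$.

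We also give short proofs of the two other hardness theorems of that paper, for Langevin dynamics and for Boolean circuits that approximate the maximum independent set. The circuit bound is extended from approximation ratios above $1/2$ to all positive ratios.
\end{abstract}

\section{Introduction}

We revisit the lower bounds of Gamarnik, Jagannath and Wein~\cite{GJW}. Our main subject is their theorem that polynomials of low degree fail to optimize the spherical and Ising $p$-spin Hamiltonians. We prove it in full, including the geometric fact about the energy landscape that they take from spin glass theory. The only tools are the Sudakov--Fernique inequality, Gaussian concentration and the Hermite expansion. We then treat their theorems on Langevin dynamics and on circuits. The three proofs are independent of one another, and none invokes a result of~\cite{GJW}.

\subsection*{Three classes of algorithms: earlier proofs and ours}

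\subsubsection*{Low-degree polynomials}
The argument in~\cite{GJW} follows the interpolation scheme of~\cite{GS17,CGPR19,GJ21}. One moves the input along a path, shows that the output moves in small steps, and concludes that it must enter a forbidden range of overlaps. We keep this outline. In~\cite{GJW} the steps are controlled by hypercontractive tail bounds, after derandomizing the polynomial. We observe that on a path of $L$ steps the \emph{sum} of the squared steps has mean $O(Dn/L)$, so Markov's inequality suffices.

Huang and Sellke~\cite{HS25} found a different way to pass from an OGP to hardness. It shows that polynomials of degree $o(n)$ succeed with probability $o(1)$, which we do not prove here. It still needs the OGP as an input, and that is where most of the difficulty lies.

\subsubsection*{Circuits of small depth}
The circuit bound in~\cite{GJW} uses the multi-OGP of~\cite{Wei22}, the independence number of sparse random graphs, and an estimate for random walks that avoid marked edges. The statement, however, concerns circuits that work on every graph, so we may choose more convenient graphs. We encode a sparse linear system as a graph, using the reduction of~\cite{FGLSS} with random repetition as in~\cite{Zuc96}.

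The closest work is that of Yoshida and Zhang~\cite{YZ26}, following~\cite{FY24}. They derive sensitivity and circuit lower bounds from systematic locally testable codes of constant rate, distance and locality, and their instances, like ours, fix the message bits of a codeword. We need no local testability. A random sparse matrix~\cite{Gal62} is enough, because its approximate codewords form clusters, a property also exploited in~\cite{ABN23}. Unlike the proof in~\cite{GJW}, ours gives no information about Erd\H{o}s--R\'enyi inputs.

\subsubsection*{Langevin dynamics}
In the normalization of~\cite{GJW} the drift is weak, and their theorem follows by comparison with the dynamics without drift. For the more delicate low-temperature scaling, see~\cite{Sel24}.

\subsection*{Where the overlap gap comes from}
The OGP used in~\cite{GJW} is assembled from~\cite{CS17,AC18} for the sphere and from~\cite{CGPR19,CHL18,GJ21} for the cube. These proofs rely on the zero-temperature Parisi formula and on Guerra--Talagrand bounds for two coupled systems. For the Ising model with large $p$, moment methods suffice~\cite{GJK23}. We know of no earlier elementary proof for all even $p\ge4$.

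Our proof compares two quantities. Forcing two \emph{independent} systems to have overlap $q$ lowers their total energy by order $q^2$. Correlating the systems raises it by no more than an external field of variance $O(q^{p-1})$ would, and such a field is worth $O(q^{p-1})$. For $p\ge4$ and small $q$ the loss exceeds the gain.

A competition of this kind also underlies~\cite{CGPR19}, and our use of the convexity of $t^p$ is modelled on the interpolation bounds of Guerra and Talagrand~\cite{Gue03,Tal06}. The quadratic response to a field is the one step for which Eldan's proof of chaos~\cite{Eld20} needs the Parisi formula. Lemma~\ref{lem:field} below proves such a bound directly. The comparison of a random orthogonal matrix with a Gaussian one in Lemma~\ref{lem:cost} is a classical device; see~\cite{MP81}.

\subsubsection*{Notation}
We write $\|\cdot\|$ for the Euclidean norm, and $|\cdot|$ for the Hamming weight of a binary vector. Asymptotic notation refers to $n\to\infty$ with the other parameters fixed.

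\section{Main Results}

\subsection{The $p$-Spin Hamiltonian}
Let $Y\in(\R^n)^{\otimes p}$ have i.i.d.\ standard Gaussian entries, and put
\[
H_n(x;Y)=n^{-(p+1)/2}\ip{Y,x^{\otimes p}}.
\]
The domain $\cX_n$ is the sphere $\cS_n=\{x:\|x\|=\sqrt n\}$ or the cube $\Sigma_n=\{\pm1\}^n$. As in~\cite{GJW}, the ground state energy $E_p(\cX)\in(0,\infty)$ is the limit of $\max_{\cX_n}H_n$. By Gaussian concentration it is also the limit of $M_n=\E\max_{\cX_n}H_n$. We use nothing about its value.

\subsubsection{Low-Degree Polynomials}
A \emph{random degree-$D$ polynomial} is a map $f(Y,\omega)\in\R^n$ whose coordinates are polynomials in $Y$ of degree at most $D$. The seed $\omega$ is independent of $Y$.

\begin{definition}[\cite{GJW}]
Let $\mu\in\R$ and $\delta,\gamma,\eta\in[0,1]$, and suppose that $\E\|f\|^2=n$.
\begin{itemize}
\item On $\cS_n$, the output is $x=\sqrt n f/\|f\|$. It is a \emph{success} if $H_n(x;Y)\ge\mu$ and $\|f\|\ge\gamma\sqrt n$.
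\item On $\Sigma_n$, the output is $x=\operatorname{sgn}(f)$, with $\operatorname{sgn}(0)=1$. It is a \emph{success} if $H_n(x;Y)\ge\mu$ and $|f_i|\ge\gamma$ for at least $(1-\eta)n$ indices $i$.
\end{itemize}
We say that $f$ \emph{$(\mu,\delta,\gamma,\eta)$-optimizes} $H_n$ on $\cX_n$ if it succeeds with probability at least $1-\delta$. The parameter $\eta$ plays no role on the sphere.
\end{definition}

\begin{theorem}\label{thm:main}
Let $p\ge4$ be even and $\cX\in\{\cS,\Sigma\}$. There are $\mu<E_p(\cX)$, $\eta,c>0$ and $n^*$ with the following property. For all $n\ge n^*$, $D\ge1$ and $\gamma\in(0,1]$, if a random degree-$D$ polynomial $(\mu,\delta,\gamma,\eta)$-optimizes $H_n$ on $\cX_n$, then
\[
\delta\ge c\gamma^2/D .
\]
\end{theorem}

The two low-degree theorems of~\cite[Section 2.1.1]{GJW} are the following consequence.

\begin{corollary}
With $\mu,\eta,n^*$ as above, there is $\delta^*>0$ such that no random degree-$D$ polynomial $(\mu,\delta,\gamma,\eta)$-optimizes $H_n$ on $\cX_n$ when $n\ge n^*$, $\gamma\ge(2/3)^D$ and $\delta\le\min\{\delta^*,\frac14e^{-2D}\}$.
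\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives $\delta\ge c(4/9)^D/D$. Since $4/9>e^{-2}$, this exceeds $\frac14e^{-2D}$ for all $D$ beyond some $D^*$. Take $\delta^*<c(4/9)^{D^*}/D^*$.
\end{proof}

\subsubsection{Langevin Dynamics}
Let $X_t$ solve $dX_t=\sigma\,dB_t+\nabla H_n(X_t;Y)\,dt$ on $\cS_n$. Here $B_t$ is spherical Brownian motion, $\nabla$ is the spherical gradient, and $X_0$ has any law independent of $Y$.

\begin{theorem}\label{thm:langevin}
For every $p\ge2$ and $\mu>0$ there is $c>0$ such that, for each fixed $\sigma\ge0$, all large $n$ and all $T\le cn$, we have $\PP(H_n(X_T;Y)>\mu)\le e^{-cn}$.
\end{theorem}

Taking $\mu=E_p(\cS)/2$ and $T$ fixed gives the theorem of~\cite[Section 2.1.2]{GJW}.

\subsection{Independent Sets and Boolean Circuits}
Circuits have $\wedge$ and $\vee$ gates of unbounded fan-in, with negations at the inputs. Their size is the number of nodes, inputs included. Let $\mathcal C(n,d,\rho)$ be the class of circuits of depth at most $d$ that map the adjacency matrix of every $n$-vertex graph to the indicator vector of an independent set of at least $\rho$ times the maximum size.

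\begin{theorem}\label{thm:circuit}
For every $\rho\in(0,1]$ there is $c>0$ such that, for all large $n$ and all $d$, every circuit in $\mathcal C(n,d,\rho)$ has size at least $\exp(cn^{1/(d+3)})$.
\end{theorem}

For $d=\log n/((1+\alpha)\log\log n)$ we have $n^{1/(d+3)}=(\log n)^{1+\alpha-o(1)}$, so the size is at least $n^{(\log n)^{\alpha-o(1)}}$. This contains the bound $n^{(\log n)^{\alpha/3}}$ proved for $\rho>1/2$ in~\cite[Section 2.2]{GJW}.

\subsection{The Overlap Gap}
Let $Y'$ be an independent copy of $Y$. Put $Y_\tau=\cos(\tau)Y+\sin(\tau)Y'$ and $R(x,y)=|\ip{x,y}|/n$. The following known statement is what Theorem~\ref{thm:main} requires. We prove it from scratch in Section~\ref{sec:ogp}.

\begin{theorem}\label{thm:ogp}
Let $p\ge4$ be even and $\cX\in\{\cS,\Sigma\}$. There are $\mu<E_p(\cX)$ and $q\in(0,1/2)$ such that the following holds with probability $1-e^{-\Omega(n)}$. Whenever $\tau\in[0,\pi/2]$ and $x,y\in\cX_n$ satisfy $H_n(x;Y)\ge\mu$ and $H_n(y;Y_\tau)\ge\mu$,
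\[
R(x,y)\notin[q,2q],\qquad\text{and}\qquad R(x,y)<q\ \text{ if }\tau=\pi/2 .
\]
\end{theorem}

\section{Proofs for the $p$-Spin Model}

\subsection{Polynomials Cannot Cross the Gap}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\mu,q$ from Theorem~\ref{thm:ogp}. Set
\[
\eta=q^2/8,\qquad L=\lceil 80D/(q^2\gamma^2)\rceil,\qquad \theta=\pi/(2L).
\]
For $0\le j\le L$ let $f^j=f(Y_{j\theta},\omega)$, with a common seed, and let $x^j$ be the corresponding output.

The tensors $Y_{j\theta}$ and $Y_{(j+1)\theta}$ are standard Gaussian with correlation $\cos\theta$. Let $w_k$ be the squared $L^2$ norm of the degree-$k$ part of the Hermite expansion of $f$, averaged over $\omega$. Then $\sum_{k\le D}w_k=n$, and
\[
\E\|f^{j+1}-f^j\|^2=2\sum_{k\le D}(1-\cos^k\theta)\,w_k\le 2D(1-\cos\theta)\,n\le D\theta^2n .
\]
Consider three events:
\begin{enumerate}
\item[(i)] the conclusion of Theorem~\ref{thm:ogp} holds;
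\item[(ii)] $f$ succeeds on each of $Y_0,Y_\theta,\dots,Y_{L\theta}$;
\item[(iii)] $\sum_{j<L}\|f^{j+1}-f^j\|^2<q^2\gamma^2n/8$.
\end{enumerate}
Event (i) fails with probability at most $1/4$ once $n\ge n^*$. Event (ii) fails with probability at most $(L+1)\delta$. By Markov's inequality, (iii) fails with probability at most $2\pi^2D/(Lq^2\gamma^2)\le1/4$.

The three events cannot occur together. Indeed, under (i) and (ii) the sequence $R(x^0,x^j)$ starts at $1$, ends below $q$, and avoids $[q,2q]$. Some step therefore changes it by more than $q$, and Cauchy--Schwarz gives $\|x^{j+1}-x^j\|^2>q^2n$ for that step. On the sphere, $f^j=ax^j$ and $f^{j+1}=bx^{j+1}$ with $a,b\ge\gamma$, so
\[
\|f^{j+1}-f^j\|^2=(a-b)^2n+ab\|x^{j+1}-x^j\|^2\ge q^2\gamma^2n .
\]
On the cube, more than $q^2n/4$ coordinates change sign. At least $q^2n/8$ of them have $|f^j_i|\ge\gamma$, so $\|f^{j+1}-f^j\|^2\ge q^2\gamma^2n/8$. In both cases (iii) fails.

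Hence $(L+1)\delta\ge1/2$, which gives $\delta\ge q^2\gamma^2/(164D)$.
\end{proof}

\subsection{Proof of the Overlap Gap}\label{sec:ogp}

We rescale to unit vectors. Let $X=\cX_n/\sqrt n$, and for $x\in X$ and $h\ge0$ put
\[
H(x)=\frac{\ip{Y,x^{\otimes p}}}{\sqrt n},\qquad \ell(x)=\frac{\ip{g,x}}{\sqrt n},\qquad F_h=H+h\ell,
\]
where $g$ is an independent standard Gaussian vector. Thus $M_n=\E\max_XH$. Primes on processes denote independent copies, $H_\tau=\cos(\tau)H+\sin(\tau)H'$, and $\zeta$ is an independent standard Gaussian variable. Fix a constant $K\ge1$ with $M_n\le K$ for all $n$.

For a centered Gaussian process $A$, write $\Delta_A(u,v)=n\,\E(A(u)-A(v))^2$. This quantity is additive over independent summands, and
\[
\Delta_H(x,x')=2(1-\ip{x,x'}^p),\qquad \Delta_\ell(x,x')=\|x-x'\|^2 .
\]
We use two classical facts about bounded centered Gaussian processes~\cite[Theorems 2.2.3 and 2.1.1]{AT07}.
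\begin{itemize}
\item \emph{Sudakov--Fernique.} If $\Delta_A\le\Delta_B$ and $m$ is a bounded deterministic function, then $\E\sup(m+A)\le\E\sup(m+B)$.
\item \emph{Concentration.} If $\E A(u)^2\le v$ for all $u$, then $\PP(\sup A\ge\E\sup A+t)\le e^{-t^2/2v}$ for $t>0$.
\end{itemize}

The first lemma says that a weak field has a quadratic effect. The idea is to replace $\ell$ by a copy of $H$. Since $H$ is even, $\Delta_H$ does not dominate $\Delta_\ell$ at nearly antipodal pairs, and a greedy net repairs this.

\begin{lemma}\label{lem:field}
For all $h\ge0$, we have $\E\max_XF_h\le(1+8h^2)M_n+h/\sqrt n$.
\end{lemma}

\begin{proof}
Fix a continuous function $m$ on $X$. Choose $t_1,t_2,\dots$ so that $t_j$ maximizes $m$ on
\[
\{x\in X:\ |\ip{x,t_i}|\le1/2\text{ for all }i<j\},
\]
and stop when this set is empty, as it eventually is by compactness. For $x\in X$, let $t(x)$ be the first $t_j$ with $|\ip{x,t_j}|>1/2$, and let $s(x)$ be the sign of $\ip{x,t(x)}$. By construction $m(x)\le m(t(x))$. With $Z,Z'$ independent copies of $H$, set
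\[
B(x)=2Z(x)+2Z'(t(x))+s(x)\zeta/\sqrt n .
\]
We claim that $\Delta_\ell\le\Delta_B$. If $t(x)\ne t(x')$ or $s(x)\ne s(x')$, then the second or third term of $B$ contributes at least $4\ge\|x-x'\|^2$. Otherwise $x$ and $x'$ are within angle $\pi/3$ of one point. Then $r=\ip{x,x'}\ge-1/2$, so $2(1-r)\le4(1-r^2)\le4(1-r^p)$, and the first term suffices.

Now apply Sudakov--Fernique, and bound $m(x)$ by $\frac12m(x)+\frac12m(t(x))$:
\[
\E\max(m+h\ell)\le\E\sup(m+hB)\le\tfrac12\E\max(m+4hZ)+\tfrac12\E\max(m+4hZ')+h/\sqrt n .
\]
Finally take $m=H$ and average over $H$. The process $H+4hZ$ has the law of $\sqrt{1+16h^2}\,H$, and $\sqrt{1+16h^2}\le1+8h^2$.
\end{proof}

The second lemma says that overlap between independent systems has a quadratic cost.

\begin{lemma}\label{lem:cost}
For fixed $q\in(0,1)$ and $h\ge0$,
\[
\E\max_{\ip{x,y}\ge q}\big[F_h(x)+F'_h(y)\big]\le2M_n+16Kh^2-\frac{q^2}{400K}+o(1).
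\]
\end{lemma}

\begin{proof}
Let $G$ be an independent $n\times n$ matrix. For the sphere, its entries are i.i.d.\ $\mathcal N(0,1/n)$. For the cube, it is diagonal with i.i.d.\ $\mathcal N(0,1)$ diagonal entries. Let $G=UP$ be its polar decomposition. In both cases the orthogonal factor $U$ preserves $X$, and symmetry shows that $U$ is independent of $P$ and that $\E P=\kappa I$ for a scalar $\kappa$. Hence $\E[G\mid U]=\kappa U$. A uniformly chosen singular value $\xi$ of $G$ has $\E\xi^2=1$ and $\E\xi^4\le3$ (the fourth moment is $2+1/n$ for the sphere). H\"older's inequality gives $\kappa=\E\xi\ge1/\sqrt3$.

In both cases $n\E\ip{u,Gy}^2=n\E\ip{y,Gu}^2=\|u\|^2$ for $y\in X$ and $u\in\R^n$. Splitting the difference into two terms, we get
\begin{equation}\label{eq:G}
n\,\E\big(\ip{x,Gy}-\ip{x',Gy'}\big)^2\le2\|x-x'\|^2+2\|y-y'\|^2 .
\end{equation}
For $\lambda>0$, the left side of the lemma, increased by $\lambda q$, is at most
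\begin{align*}
\E\max_{X\times X}\big[F_h(x)+F'_h(y)+\lambda\ip{x,y}\big]
&=\E\max_{X\times X}\big[F_h(x)+F'_h(y)+\lambda\ip{x,Uy}\big]\\
&\le\E\max_{X\times X}\big[F_h(x)+F'_h(y)+\tfrac\lambda\kappa\ip{x,Gy}\big]\\
&\le2\,\E\max_XF_{\sqrt{h^2+6\lambda^2}}\,.
\end{align*}
The equality holds because $F'_h\circ U$ has the law of $F'_h$ for each fixed $U$. The next line is Jensen's inequality, and the last is Sudakov--Fernique with~\eqref{eq:G}. By Lemma~\ref{lem:field}, the result is at most $2M_n+16K(h^2+6\lambda^2)+o(1)$. Take $\lambda=q/(200K)$, for which $96K\lambda^2-\lambda q\le-q^2/(400K)$.
\end{proof}

The third lemma trades the correlation between two systems for a weak field.

\begin{lemma}\label{lem:decouple}
Let $q\in(0,1/2)$, $W=\{(x,y)\in X^2:q\le\ip{x,y}\le2q\}$ and $h^2=p(2q)^{p-1}$. For every $\tau\in[0,\pi/2]$,
\[
\E\max_W\big[H(x)+H_\tau(y)\big]\le\E\max_W\big[F_h(x)+F'_h(y)\big]+p/\sqrt n .
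\]
\end{lemma}

\begin{proof}
Take $(x,y),(x',y')\in W$, and write $a=\ip{x,y}$, $a'=\ip{x',y'}$, $b=\ip{x,y'}$, $b'=\ip{x',y}$. For $A(x,y)=H(x)+H_\tau(y)$ we have
\[
\Delta_A=\Delta_H(x,x')+\Delta_H(y,y')+2\cos(\tau)\,(a^p+a'^p-b^p-b'^p).
\]
Let $r=(a+a')/2\in[q,2q]$, and note that $2r-b-b'=\ip{x-x',y-y'}$. Since $p$ is even, $t^p$ lies above its tangent line at $r$. This and Taylor's theorem give, respectively,
\[
2r^p-b^p-b'^p\le pr^{p-1}\ip{x-x',y-y'},\qquad a^p+a'^p-2r^p\le\tfrac14p^2(a-a')^2 .
\]
Adding them, we find that the last term of $\Delta_A$ is at most
\[
h^2\big(\|x-x'\|^2+\|y-y'\|^2\big)+p^2(a-a')^2 .
\]
Thus $\Delta_A\le\Delta_B$ for $B(x,y)=F_h(x)+F'_h(y)+p\zeta\ip{x,y}/\sqrt n$, and Sudakov--Fernique applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ogp}]
Write $E_p=E_p(\cX)$. Since $p-1>2$, we can fix $q\in(0,1/2)$ so small that
\[
4\varepsilon:=\frac{q^2}{400K}-16Kp(2q)^{p-1}>0 .
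\]
Set $\mu=E_p-\varepsilon$, and let
\[
\Phi(\tau)=\max_W\big[H(x)+H_\tau(y)\big],\qquad \Psi=\max_{\ip{x,y}\ge q}\big[H(x)+H'(y)\big].
\]
By Lemmas~\ref{lem:cost} and~\ref{lem:decouple}, $\E\Phi(\tau)$ and $\E\Psi$ are at most $2E_p-4\varepsilon+o(1)$. All the processes here have variance at most $4/n$. So, with probability $1-e^{-\Omega(n)}$, concentration gives:
\begin{itemize}
\item $\Psi<2\mu-\varepsilon$, and $\Phi(\tau)<2\mu-\varepsilon$ for all $\tau$ in a fixed grid of mesh $\varepsilon/(2K+2)$;
\item $\max|H|\le K+1$ and $\max|H'|\le K+1$, so that $\Phi$ is $(2K+2)$-Lipschitz in $\tau$.
\end{itemize}
On this event $\Psi<2\mu$, and $\Phi(\tau)<2\mu$ for every $\tau$. Since $H$ is even, we may replace $x$ by $-x$ to make an overlap nonnegative. Both assertions follow.
\end{proof}

\subsection{Langevin Dynamics Stays near Zero Energy}

\begin{proof}[Proof of Theorem~\ref{thm:langevin}]
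A union bound over a $1/(2p)$-net in each argument shows that the multilinear operator norm of $Y$ is $O(\sqrt n)$ with probability at least $1-e^{-n}$. On this event $\mathcal G$ we have
\[
\sup_{\cS_n}\|\nabla H_n\|^2\le p^2\|Y\|_{\rm op}^2/n^2\le C/n,\qquad C=C(p).
\]
Choose $0<c<\min\{1,\mu/(2C),\mu^2/8\}$. Note that $H_n(x;Y)\sim\mathcal N(0,1/n)$ whenever $x$ is independent of $Y$.

If $\sigma=0$, then on $\mathcal G$ the energy rises by at most $CT/n\le\mu/2$. Moreover $\PP(H_n(X_0;Y)>\mu/2)\le e^{-n\mu^2/8}$.

If $\sigma>0$, fix $Y\in\mathcal G$. By Girsanov's theorem, the law of $(X_t)_{t\le T}$ has a density with respect to the law without drift, with second moment at most $e^{CT/(n\sigma^2)}\le e^{Cc/\sigma^2}$. Without drift, $X_T$ is independent of $Y$. Cauchy--Schwarz therefore gives
\[
\PP(H_n(X_T;Y)>\mu,\ \mathcal G)\le e^{Cc/(2\sigma^2)}e^{-n\mu^2/4}.
\]
In both cases the total probability is at most $e^{-cn}$ for large $n$.
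\end{proof}

\section{Proofs for the Independent Set Problem}

The total influence $I(\phi)$ of $\phi:\{0,1\}^k\to\{0,1\}$ is the mean, over uniform $b$, of the number of neighbors $b'$ of $b$ with $\phi(b')\ne\phi(b)$. Like~\cite{GJW}, we use the bound of Linial--Mansour--Nisan and Boppana~\cite{LMN93,Bop97}; see~\cite[Theorem 4.30]{OD14}. If $\phi$ has a circuit of size $s\ge2$ and depth $d$, then
\begin{equation}\label{eq:boppana}
I(\phi)\le(C_0\log s)^d,
\end{equation}
where $C_0$ is an absolute constant.

\subsection{A Linear System Whose Approximate Solutions Are Unstable}

\begin{lemma}\label{lem:system}
There is a constant $w$ such that for every $k$ there are systems $\mathcal L_b$, $b\in\{0,1\}^k$, in unknowns $z\in\F_2^{2k}$ with the following properties.
\begin{enumerate}
\item[(a)] $\mathcal L_b$ consists of $k$ equations $Az=0$, each involving at most $w$ unknowns, and the $k$ equations $z_i=b_i$, $i\le k$. The matrix $A$ does not depend on $b$, and every $\mathcal L_b$ is solvable.
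\item[(b)] If $z(b)$ violates at most $k/20$ equations of $\mathcal L_b$ for every $b$, then $I(z_i)\ge k/300$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let each of the $k$ rows of $A$ be a sum of $w$ independent uniformly random coordinate vectors. Suppose that $k/100<|z|\le k/50$. Each entry of $Az$ equals $1$ with probability $\frac12(1-(1-|z|/k)^w)$, which is at least $2/5$ for a large constant $w$. Hoeffding's inequality gives $\PP(|Az|\le k/10)\le e^{-0.18k}$. There are at most $(100e)^{k/50}\le e^{0.12k}$ such $z$, so we can fix $A$ with
\begin{equation}\label{eq:gap}
|Az|\le k/10\quad\Longrightarrow\quad|z|\notin(k/100,\,k/50].
\end{equation}
The kernel of $A$ has dimension at least $k$. After relabelling, it projects onto the first $k$ coordinates, which proves (a).

For (b), call an edge $bb'$ of the cube \emph{short} if $|z(b)+z(b')|\le k/100$. Fix a root $b^\circ$ in each connected component of the graph of short edges. By~\eqref{eq:gap}, the distance $|z(b)+z(b^\circ)|$ never lies in $(k/100,k/50]$. It changes by at most $k/100$ along a short edge, so it is at most $k/100$ on the whole component. Hence on that component
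\[
|b+b^\circ|\le k/20+k/100+k/20\le k/8 .
\]
Charge each short edge to the endpoint farther from $b^\circ$ in Hamming distance. A vertex $b$ is charged at most $|b+b^\circ|\le k/8$ times, so at most a quarter of the $k2^{k-1}$ edges are short. Therefore $\sum_{i\le2k}I(z_i)\ge(3k/4)(k/100)$, and (b) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:circuit}}

Fix an integer $t$ with $8(39/40)^{t\rho}<1$, and let $k=\lfloor n/2^{tw}\rfloor$. Form $k$ \emph{blocks}, each consisting of $t$ independent uniform choices among the $2k$ equation indices. A given set of more than $k/20$ indices is missed by $\rho k$ or more blocks with probability at most $2^k(39/40)^{t\rho k}$. There are at most $4^k$ such sets. So we can fix the blocks in such a way that, for every $b$, any $z$ satisfying all equations in at least $\rho k$ blocks violates at most $k/20$ equations of $\mathcal L_b$.

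Define a graph $G_b$ as follows. There is a vertex for each block and each assignment to the unknowns of that block. We add dummy vertices to bring the total to $n$. A vertex is \emph{bad} if it is a dummy, or if its assignment violates one of its block's equations in $\mathcal L_b$. Two vertices are adjacent if either is bad, or if they disagree on some unknown. A solution of $\mathcal L_b$ yields an independent set of size $k$.

Let $C\in\mathcal C(n,d,\rho)$ have size $s$. For large $n$, the independent set $C(G_b)$ has at least $\rho k\ge2$ vertices. It therefore contains no bad vertex, and its vertices are consistent assignments to distinct blocks. Put $z_i(b)=1$ exactly when some vertex of $C(G_b)$ assigns $1$ to $z_i$. Then $z(b)$ satisfies at least $\rho k$ blocks, so Lemma~\ref{lem:system} gives an $i$ with $I(z_i)\ge k/300$.

Each entry of the adjacency matrix of $G_b$ is a constant or a disjunction of literals in $b$. Also, $z_i$ is a disjunction of outputs of $C$. So $z_i$ has a circuit of depth at most $d+3$ and size $s+O(n^2)\le s^2$, where we used $s\ge\binom n2$. By~\eqref{eq:boppana},
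\[
(2C_0\log s)^{d+3}\ge k/300=\Omega(n),
\]
and hence $\log s\ge cn^{1/(d+3)}$ with $c=c(\rho)>0$. \qed

\end{document}
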